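\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cR}{\mathcal R}
\newcommand{\sM}{\sigma^{[M]}}

\title{Multiplicative statistics at a critical edge point and the\\
Korteweg--de Vries hierarchy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

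\begin{document}
\maketitle

\begin{abstract}
Cafasso and Pinheiro showed that the multiplicative statistics of the
Claeys--Vanlessen point process yield solutions of the first three KdV and
potential KdV equations. We give a short proof of their theorem, in which one
Wronskian identity replaces the Lax matrices and the flow-by-flow computations.
The proof needs no smoothness of the weight, and it works under the optimal
decay condition.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

When the limiting eigenvalue density of a unitary ensemble vanishes with
exponent $5/2$ at an edge, the nearby eigenvalues are no longer described by the
Airy point process. Claeys and Vanlessen \cite{CV07} identified the
determinantal process $\mathcal X$ that takes its place. In the normalization of
\cite{CIK,CP}, its kernel is
\begin{equation}\label{eq:K}
K(\lambda,\mu;t_0,t_1)=
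\frac{\phi_1(\lambda)\phi_2(\mu)-\phi_2(\lambda)\phi_1(\mu)}{-2\pi\ii(\lambda-\mu)},
\qquad t_0,t_1\in\R .
\end{equation}
The entire functions $\phi_1,\phi_2$ come from the Riemann--Hilbert problem
\ref{RHP} below. That problem also defines two functions $h(t_0,t_1)$ and
$y(t_0,t_1)$, the latter being a pole-free solution of the second equation of
the Painlev\'e I hierarchy.

Let $\xi_0>\xi_1>\cdots$ be the points of $\mathcal X$. For a measurable weight
$\sigma:\R\to[0,1]$ and for $s_0>0$, $s_1\in\R$, consider the multiplicative
statistic
\begin{equation}\label{eq:Q}
Q_\sigma:=\mathbb E\Bigg[\prod_{j\ge0}
\bigg(1-\sigma\Big(\frac{\xi_j}{s_0^{2/7}}-\frac{s_1}{s_0}\Big)\bigg)\Bigg].
\end{equation}

\begin{assumption}\label{ass}
The function $\sigma:\R\to[0,1]$ is non-decreasing, and
$\int_{-\infty}^0|r|^{5/2}\sigma(r)\,\dd r<\infty$.
\end{assumption}

As in \cite{CP}, we regard $Q_\sigma$, $h$ and $y$ as functions of the variables
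\begin{equation}\label{eq:tau}
\tau_1=\frac{5s_1^3}{8s_0^2}+\frac{t_1s_1}{s_0^{4/7}}-2t_0s_0^{1/7},\qquad
\tau_3=\frac{5s_1^2}{4s_0}+\frac{2t_1s_0^{3/7}}3,\qquad
\tau_5=s_1,\qquad \tau_7=\frac27s_0,
\end{equation}
which are global coordinates $\tau\in\Omega:=\R^3\times(0,\infty)$. Primes, and
superscripts $(j)$ on scalar functions, always denote derivatives in $\tau_1$.

\begin{definition}
The Lenard polynomials are the differential polynomials in $v$, without constant
term, determined by
\begin{equation}\label{eq:Lenard}
\cR_1[v]=v,\qquad
\cR_{2k+3}'=\tfrac14\cR_{2k+1}'''+2v\,\cR_{2k+1}'+v'\,\cR_{2k+1}.
\end{equation}
For instance, $\cR_3[v]=\frac14v''+\frac32v^2$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\sigma$ satisfy Assumption \ref{ass}. Then $Q_\sigma>0$, and the functions
\begin{align}
u&:=(\log Q_\sigma)'-\Big(\frac2{7\tau_7}\Big)^{1/7}h
+\frac3{98}\frac{\tau_3\tau_5^2}{\tau_7^2}
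-\frac{15}{2744}\frac{\tau_5^4}{\tau_7^3}
-\frac17\frac{\tau_1\tau_5}{\tau_7},\label{eq:u}\\
v&:=(\log Q_\sigma)''+\Big(\frac2{7\tau_7}\Big)^{2/7}y
-\frac17\frac{\tau_5}{\tau_7}\label{eq:v}
\end{align}
are classical solutions, on $\Omega$, of the potential KdV and KdV equations
\begin{equation}\label{eq:flows}
u_{\tau_{2k+1}}=\cR_{2k+1}[u'],\qquad
v_{\tau_{2k+1}}=\big(\cR_{2k+1}[v]\big)',\qquad k=1,2,3.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains both parts of \cite[Theorem 1.5]{CP}. There
$\sigma$ is non-decreasing and piecewise smooth, with
$r^4\sigma(r)\in L^2(\R^-)$, and this implies Assumption \ref{ass} by the
Cauchy--Schwarz inequality. Our decay condition cannot be weakened. Indeed, the
density of $\mathcal X$ is asymptotic to $|\lambda|^{5/2}/\pi$ at $-\infty$
\cite[Corollary B.1]{CP}, so $\det(1-A)\le\e^{-\operatorname{Tr}A}$ gives
$Q_\sigma=0$ when the integral diverges. The asymptotics of $u$ and $v$ as
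$\tau_7\to0$, which form the second result of \cite{CP}, are not discussed here.
\end{remark}

The proof in \cite{CP} follows the treatment of the Airy process in \cite{CCR}.
It attaches a Riemann--Hilbert problem to $Q_\sigma$ through the theory of
integrable operators \cite{IIKS}, transforms it into one with a
$\tau$-independent jump, and differentiates its solution. This produces four Lax
matrices with eleven unknown coefficients. These are found from the
compatibility conditions, and the potential equations are then checked one at a
time by the explicit expansions of \cite[Appendix A]{CP}. We proceed instead in
three steps.
\begin{enumerate}
\item The Wronskians of a suitable row vector, which we call a wave function,
are polynomials in the spectral variable. One coefficient of one Wronskian gives
the $k$-th potential KdV equation, for all $k$ at once (Lemma
\ref{lem:wronskian}).
\item For compactly supported $\sigma$, an explicit formula turns the wave
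function of $\mathcal X$ into a wave function attached to $u$ (Proposition
\ref{prop:compact}).
\item A general $\sigma$ is reached by truncation. Only low-order derivatives
have to be estimated, because the equations themselves make the higher ones
converge (Section \ref{sec:general}).
\end{enumerate}
The last step also supplies the regularity that the statement requires. This is
not automatic even for the weights of \cite{CP}: if
$\sigma(r)=|r|^{-9/2}/\log|r|$ near $-\infty$, then differentiating the Fredholm
series as often as the last equation demands gives integrals that are not
absolutely convergent.

The first two steps combine classical ideas. Identity \eqref{eq:GD} is due to
Gelfand and Dikii \cite{GD}; see \cite{DYZ} for a recent use of pairs of wave
functions. The vanishing of a Wronskian coefficient is the simplest instance of
the bilinear identity of \cite{DJKM}. Formula \eqref{eq:F} is a continuous
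binary Darboux transformation, of the kind studied by Rybkin \cite{Ryb} for
step-type potentials, and Darboux transformations for the thinned Airy process
appear in \cite{CGRT}. Up to normalization, \eqref{eq:F} is the first row of the
matrix $X$ of \cite{CP}. Adler, Shiota and van Moerbeke \cite{ASvM} used vertex
operators to write Fredholm determinants of kernels built from wave functions as
ratios of tau functions; see also \cite{ACvM}. None of these results is assumed
below. Apart from textbook facts on Fredholm determinants and point processes,
we use only the properties of the undeformed kernel recalled in Section
\ref{sec:input}.

\section{Wave functions and the potential KdV equations}

\subsection{The Riemann--Hilbert problem for the kernel}\label{sec:input}

Let $\sigma_3=\operatorname{diag}(1,-1)$,
$N=\frac{\e^{-\pi\ii/4}}{\sqrt2}
\left(\begin{smallmatrix}1&\ii\\-1&\ii\end{smallmatrix}\right)$ and
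$\theta(z)=\frac27z^{7/2}+\frac23t_1z^{3/2}-2t_0z^{1/2}$, with principal
branches.

\begin{problem}\label{RHP}\hfill
\begin{enumerate}
\item $\Phi$ is analytic on $\C\setminus\R$, with continuous boundary values
related by
$\Phi_+=\Phi_-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\item As $z\to\infty$,
\begin{equation}\label{eq:Phi}
\Phi(z)\sim z^{-\sigma_3/4}N\bigg(I-\frac{h\sigma_3}{z^{1/2}}
+\frac1{2z}\begin{pmatrix}h^2&\ii y\\-\ii y&h^2\end{pmatrix}
+\sum_{j\ge3}\frac{\Phi_j}{z^{j/2}}\bigg)\e^{-\theta(z)\sigma_3}S_0,
\end{equation}
where $S_0=I$ for $|\arg z|<6\pi/7$, and
$S_0=\left(\begin{smallmatrix}1&0\\\pm1&1\end{smallmatrix}\right)$ for
$6\pi/7<\pm\arg z<\pi$.
\end{enumerate}
\end{problem}

The first column of $\Phi$ has no jump, and its entries are $\phi_1$ and
$\phi_2$. We need two results of Claeys and Vanlessen. They are stated here
after a rescaling of the variables, with the jump contour collapsed onto $\R$.

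\begin{itemize}
\item[(A)] \cite[Lemma 2.3 and Section 2.3]{CV06} For real $t_0,t_1$ the
solution $\Phi$ exists and has the full expansion \eqref{eq:Phi}. Both $\Phi$
and the coefficients of the expansion are analytic in $t_0,t_1$, and
\begin{equation}\label{eq:lax}
\partial_{t_0}\Phi=-2\begin{pmatrix}0&1\\z-2y&0\end{pmatrix}\Phi .
\end{equation}
\item[(B)] \cite[Theorem 1.7]{CV07} $K$ is a locally uniform limit of rescaled
Christoffel--Darboux kernels. In particular it is real and symmetric, and it
defines an operator on $L^2(\R)$ lying between $0$ and $1$.
\end{itemize}

As usual, \eqref{eq:Phi} may be differentiated term by term in $z,t_0,t_1$,
locally uniformly in $t_0,t_1$. Indeed, in \cite{CV06} the expansion comes from
a Cauchy integral whose density decays exponentially and is analytic in
$t_0,t_1$, so it is uniform on small complex neighborhoods of the parameters. By
the jump relations it remains valid for the continuation of $\Phi$ slightly
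beyond each sector. Cauchy's estimates then apply.

\subsection{A Wronskian identity}

Let $\zeta$ be a new spectral variable, and put
\[
p=\zeta^{1/2},\qquad \varphi=\tau_1p+\tau_3p^3+\tau_5p^5+\tau_7p^7 .
\]
Derivatives in $\tau$ are taken at fixed $\zeta$. We write $[F,G]$ for the
determinant of the $2\times2$ matrix with rows $F$ and $G$.

\begin{definition}\label{def:wave}
A row vector $F=(f,g)$, defined for $\zeta\in\C\setminus\R$ and $\tau\in\Omega$,
is a \emph{wave function with coefficient $u=u(\tau)$} if the following hold.
\begin{itemize}
\item[(a)] For some function $m(\zeta)$ \emph{independent of $\tau$}, both $f$
and $g-mf$ extend to smooth functions on $\C\times\Omega$ that are entire in
$\zeta$.
\item[(b)] There are formal power series $w_\pm=1\pm u\,p^{-1}+O(p^{-2})$ in
$p^{-1}$, with smooth coefficients, such that
\[
F\sim\zeta^{-1/4}\big(w_+\e^{-\varphi},\,w_-\e^{\varphi}\big)S,
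\qquad\zeta\to\infty .
\]
Here $\det S=\frac12$, and $S$ is constant on each of finitely many sectors that
fill $\C\setminus\R$. Precisely, $\zeta^{1/4}FS^{-1}\e^{\varphi\sigma_3}$ has
the expansion $(w_+,w_-)$ uniformly in each sector, and this expansion can be
differentiated term by term in $\tau$ any number of times.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:wronskian}
Let $F$ be a wave function with coefficient $u$, and let $v=u'$. Then
\[
[F,F']=1,\qquad F''=(\zeta-2v)F,
\]
and $u,v$ satisfy \eqref{eq:flows}.
\end{lemma}

\begin{proof}
Consider the determinant of any two $\tau$-derivatives of $F$, of order $\geq0$.
It does not change when $g$ is replaced by $g-mf$, so it is entire by (a). In
its expansion at infinity the exponentials cancel, and $S$ contributes only the
factor $\frac12$. By Liouville's theorem it is therefore a polynomial in
$\zeta$, and it equals its formal expansion. With $R:=w_+w_-$, we find in
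particular that
\begin{equation}\label{eq:key}
[F,F_{\tau_j}]
=p^{j-1}R+\frac{w_+\partial_{\tau_j}w_--w_-\partial_{\tau_j}w_+}{2p}
=p^{j-1}R-u_{\tau_j}\,p^{-2}+O(p^{-3})
\end{equation}
is a polynomial in $\zeta$ for $j=1,3,5,7$.

For $j=1$ this gives $[F,F']=1$. Hence $[F,F'']=0$, so $F''=qF$ with the
polynomial $q=[F'',F']$. The formal expressions $W_\pm:=w_\pm\e^{\mp\varphi}$
then satisfy $W_\pm''=qW_\pm$ and $W_+W_-'-W_+'W_-=2p$. Since
$W_+''/W_+=\zeta-2u'+O(p^{-1})$, we get $q=\zeta-2v$.

From $R=W_+W_-$ we obtain $R'^2-4\zeta=4RW_+'W_-'=2R(R''-2qR)$, that is,
\begin{equation}\label{eq:GD}
\zeta(R^2-1)=2vR^2+\tfrac12RR''-\tfrac14R'^2 .
\end{equation}
Even when $v$ is an indeterminate, \eqref{eq:GD} determines the coefficients of
a series $R=1+O(p^{-1})$ one after the other. The odd ones vanish, so
$R=1+\sum_{k\ge0}r_k\zeta^{-k-1}$. Here $r_0=v$, and each $r_k$ is a
differential polynomial in $v$ without constant term. Differentiating
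\eqref{eq:GD} and dividing by $2R$ gives $\zeta R'=\frac14R'''+2vR'+v'R$, which
is the recursion \eqref{eq:Lenard}. Thus $r_k=\cR_{2k+1}[v]$.

Finally take $j=2k+1$ in \eqref{eq:key}. The coefficient of $p^{-2}$ is
$r_k-u_{\tau_{2k+1}}$, and it must vanish. This is the first equation in
\eqref{eq:flows}, and the second is its $\tau_1$-derivative.
\end{proof}

For later use we note that \eqref{eq:GD} also gives, by induction on $k\ge1$,
\begin{equation}\label{eq:leading}
\cR_{2k+1}[v]=4^{-k}v^{(2k)}+\text{a polynomial in }v,v',\dots,v^{(2k-2)} .
\end{equation}

\subsection{The wave function of the point process}

Set $a=s_0^{1/7}$, $b=s_1/s_0$ and $z=z(\zeta)=a^2(\zeta+b)$. The binomial
formula and \eqref{eq:tau} give
\begin{equation}\label{eq:theta}
\theta(z)=\varphi+\frac cp+O(p^{-3}),\qquad
c=\frac{5s_0b^4}{64}+\frac{a^3t_1b^2}4-at_0b
=\frac{\tau_1\tau_5}{7\tau_7}-\frac{3\tau_3\tau_5^2}{98\tau_7^2}
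+\frac{15\tau_5^4}{2744\tau_7^3}.
\end{equation}
Moreover $\partial_{\tau_1}=-\frac1{2a}\partial_{t_0}$. Define
\[
\Psi=(\psi,\chi):=\sqrt a\,\Big(\frac{\e^{\pi\ii/4}}{\sqrt{2\pi}}\,\Phi_{11}(z),\
\sqrt{2\pi}\,\e^{-\pi\ii/4}\,\Phi_{12}(z)\Big),\qquad
L(\zeta,\eta):=a^2K\big(z(\zeta),z(\eta)\big).
\]
Thus $L$ is the kernel of the rescaled process that appears in \eqref{eq:Q}.

\begin{lemma}\label{lem:seed}
$\Psi$ is a wave function with coefficient $u_*:=-h/a-c$, and
$u_*'=y/a^2-b/2$. Moreover,
\begin{equation}\label{eq:L}
L(\zeta,\eta)=\frac{\psi(\zeta)\psi'(\eta)-\psi'(\zeta)\psi(\eta)}{\zeta-\eta},
\qquad L'(\zeta,\eta)=-\psi(\zeta)\psi(\eta).
\end{equation}
\end{lemma}

\begin{proof}
The jump of $\Phi$ says that $\psi$ is entire and $\chi_+-\chi_-=-2\pi\ii\psi$.
So (a) holds with $m=m_*:=-2\pi\ii\,\mathbf 1_{\operatorname{Im}\zeta>0}$. The
first row of \eqref{eq:Phi} is
\[
\frac{\e^{-\pi\ii/4}}{\sqrt2}\,z^{-1/4}
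\Big((1-hz^{-1/2}+\cdots)\e^{-\theta},\
\ii(1+hz^{-1/2}+\cdots)\e^{\theta}\Big)S_0 .
\]
Inserting \eqref{eq:theta} gives (b), with $w_\pm=1\mp(h/a+c)p^{-1}+\cdots$.

By \eqref{eq:lax}, $\phi_1'=\phi_2/a$, which turns \eqref{eq:K} into the formula
for $L$. Again by \eqref{eq:lax},
$\Psi''=a^{-2}(z-2y)\Psi=(\zeta+b-2y/a^2)\Psi$. This gives the formula for $L'$
and, by comparison with Lemma \ref{lem:wronskian}, the formula for $u_*'$.
\end{proof}

In this notation, \eqref{eq:u} and \eqref{eq:v} read simply
$u=u_*+(\log Q_\sigma)'$ and $v=u'$.

\section{The KdV equations for compactly supported weights}

Let $\dd\mu=\sigma(\eta)\,\dd\eta$, and let $\mathbb L_\sigma$ be the operator
with kernel $L$ on $L^2(\mu)$. It is non-negative by (B). Whenever
$\int L(\eta,\eta)\,\dd\mu(\eta)<\infty$ it is trace class, and the general
theory of determinantal processes \cite{Sos} gives
\begin{equation}\label{eq:series}
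Q_\sigma=\det(1-\mathbb L_\sigma)
=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\R^n}\rho_n\prod_{l=1}^n\sigma(\zeta_l)\,\dd\zeta_l,
\qquad \rho_n:=\det\big(L(\zeta_i,\zeta_l)\big)_{i,l=1}^n .
\end{equation}

\begin{proposition}\label{prop:compact}
Let $\sigma:\R\to[0,1]$ be measurable and compactly supported, with
$Q_\sigma>0$ on $\Omega$. Then $u=u_*+(\log Q_\sigma)'$ is the coefficient of a
wave function. In particular, $u$ and $v=u'$ are smooth and satisfy
\eqref{eq:flows}.
\end{proposition}

\begin{proof}
The kernel $L$ is smooth and $\mu$ has compact support, so
$f:=(1-\mathbb L_\sigma)^{-1}\psi$ depends smoothly on $\tau$. By Jacobi's
formula and \eqref{eq:L},
\begin{equation}\label{eq:jacobi}
(\log Q_\sigma)'
=-\operatorname{Tr}\big((1-\mathbb L_\sigma)^{-1}\mathbb L_\sigma'\big)
=\int\psi f\,\dd\mu .
\end{equation}
Define
\begin{equation}\label{eq:F}
F(\zeta):=\Psi(\zeta)
+\int\frac{\Psi(\zeta)\psi'(\eta)-\Psi'(\zeta)\psi(\eta)}{\zeta-\eta}\,
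f(\eta)\,\dd\mu(\eta).
\end{equation}

We first check (a). The first component of $F$ is
$\psi+\int L(\cdot,\eta)f(\eta)\,\dd\mu(\eta)$. This is an entire extension of
$f$, which we again call $f$. Let $g$ be the second component, and let
$\hat\chi:=\chi-m_*\psi$, which is entire. Then
\[
g-m_*f=\hat\chi+\int\frac{\nu(\zeta,\eta)}{\zeta-\eta}\,\dd\mu(\eta),\qquad
\nu(\zeta,\eta):=\big(\hat\chi(\zeta)\psi'(\eta)-\hat\chi'(\zeta)\psi(\eta)\big)f(\eta).
\]
The function $\nu$ is entire in both variables, and $\nu(\zeta,\zeta)=-f(\zeta)$
because $[\Psi,\Psi']=1$. Put
$m(\zeta):=m_*(\zeta)-\int\frac{\dd\mu(\eta)}{\zeta-\eta}$, which does not
depend on $\tau$. Then
\[
g-mf=\hat\chi+\int\frac{\nu(\zeta,\eta)-\nu(\zeta,\zeta)}{\zeta-\eta}\,\dd\mu(\eta)
\]
is entire in $\zeta$ and smooth in $(\zeta,\tau)$.

For (b), write $F=(1+\alpha)\Psi-\beta\Psi'$, where
\[
\alpha=\int\frac{\psi'(\eta)f(\eta)}{\zeta-\eta}\,\dd\mu(\eta),\qquad
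\beta=\int\frac{\psi(\eta)f(\eta)}{\zeta-\eta}\,\dd\mu(\eta).
\]
Both are analytic and vanish at $\zeta=\infty$, and
$\beta=(\log Q_\sigma)'\zeta^{-1}+O(\zeta^{-2})$ by \eqref{eq:jacobi}. So $F$
inherits the expansion of $\Psi$, with the same $S$ and with $w_\pm$ replaced by
\[
(1+\alpha)w_\pm-\beta\,(w_\pm'\mp p\,w_\pm)
=1\pm\big(u_*+(\log Q_\sigma)'\big)p^{-1}+O(p^{-2}).
\]
The last assertion of the proposition now follows from Lemma
\ref{lem:wronskian}.
\end{proof}

\section{The general case}\label{sec:general}

From now on $\sigma$ satisfies Assumption \ref{ass}. Changing it on a countable
set does not affect $Q_\sigma$, so we take it right-continuous. All estimates
and limits in this section are uniform for $\tau$ in compact subsets of
$\Omega$.

\subsection{Estimates for the Fredholm series}

For real $\zeta$ let $\omega(\zeta):=(1+|\zeta|)^{5/4}\e^{-\max(\zeta,0)}$. We
read off bounds from the expansion of $\psi$. As $\zeta\to-\infty$ we have
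$|\e^{\pm\varphi}|=1$, so $\psi=O(|\zeta|^{-1/4})$. Each $\tau_1$-derivative
costs a factor $|\zeta|^{1/2}$, and a $\zeta$-derivative costs $|\zeta|^{5/2}$.
As $\zeta\to+\infty$, all these quantities carry the factor $\e^{-\varphi}$.
Hence
\[
|\psi^{(j)}|\le C\omega\quad(0\le j\le3),\qquad
L(\zeta,\zeta)=\psi'\,\partial_\zeta\psi-\psi\,\partial_\zeta\psi'
\le C\omega(\zeta)^2 .
\]
In particular, \eqref{eq:series} holds for $\sigma$. By (B) we have
$L(\zeta,\eta)^2\le L(\zeta,\zeta)L(\eta,\eta)$. Together with the formula for
$L'$, this gives $|\partial_{t_0}^jL(\zeta,\eta)|\le C\omega(\zeta)\omega(\eta)$
for $0\le j\le4$. Differentiating $\rho_n$ row by row and applying Hadamard's
inequality, we obtain
\begin{equation}\label{eq:hadamard}
|\partial_{t_0}^j\rho_n|\le C^n\,n^{4+n/2}\prod_{l=1}^n\omega(\zeta_l)^2,
\qquad 0\le j\le4,\quad n\ge1 .
\end{equation}

The next argument is essentially that of \cite[Remark 2.8]{CP}.

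\begin{lemma}\label{lem:positive}
$Q_\sigma>0$.
\end{lemma}

\begin{proof}
Let $\mathbb L$ be the operator with kernel $L$ on $L^2(\R)$, so that
$0\le\mathbb L\le1$. It suffices to show that $1$ is not an eigenvalue of
$\mathbb L_\sigma$. Suppose that $\mathbb L_\sigma f=f$, and put
$\gamma=\sigma f\in L^2(\R)$. Then
\[
\int|f|^2\sigma=\langle\mathbb L\gamma,\gamma\rangle\le\|\gamma\|^2
=\int|f|^2\sigma^2\le\int|f|^2\sigma ,
\]
so both inequalities are equalities. The first gives $\mathbb L\gamma=\gamma$.
The second gives $\gamma=0$ almost everywhere on $\{\sigma<1\}$, hence on a
half-line $(-\infty,r)$. But $L(\zeta,\eta)$ is entire in $\zeta$ and is
$O(\e^{-\eta})$ as $\eta\to+\infty$, locally uniformly in $\zeta$. So
$\gamma=\int_r^\infty L(\cdot,\eta)\gamma(\eta)\,\dd\eta$ is entire, and
therefore vanishes. Thus $f=0$ in $L^2(\mu)$.
\end{proof}

Let $\sM:=\sigma\mathbf 1_{[-M,M)}$ and $Q_M:=Q_{\sM}$. Below,
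$\partial_{s_0}$ and $\partial_{s_1}$ refer to the coordinates
$(t_0,t_1,s_0,s_1)$. Their advantage is that they can be moved from the kernel
onto the weight.

\begin{lemma}\label{lem:convergence}
As $M\to\infty$, $Q_M\to Q_\sigma$, and the functions $\partial_{t_0}^jQ_M$ and
$\partial_{s_i}\partial_{t_0}^jQ_M$ converge for $0\le j\le4$ and $i=0,1$.
\end{lemma}

\begin{proof}
By Tonelli's theorem,
$\int_{-\infty}^0|r|^{7/2}\dd\sigma(r)
=\frac72\int_{-\infty}^0|r|^{5/2}\sigma(r)\,\dd r<\infty$, and hence
$M^{7/2}\sigma(-M)\to0$. So the measures $\omega^2\sigma\,\dd\zeta$ and
$(1+|\zeta|)\,\omega^2\,\dd\sigma$ are finite, and
\begin{equation}\label{eq:TV}
\int\omega^2\,|\sM-\sigma|\,\dd\zeta\to0,\qquad
\int(1+|\zeta|)\,\omega^2\,|\dd\sM-\dd\sigma|\to0 .
\end{equation}
The function $G:=\partial_{t_0}^j\rho_n$ is $a^{2n}$ times a function of
$z(\zeta_1),\dots,z(\zeta_n),t_0,t_1$. Therefore
\[
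\partial_{s_i}G=\sum_{l=1}^n\partial_{\zeta_l}\big(\ell(\zeta_l)G\big),\qquad
\text{where }\ \ell(\zeta):=a^{-2}\,\partial_{s_i}z(\zeta)\ \text{ is affine in }\zeta .
\]
Integrating by parts and using the symmetry of $G$, we get
\begin{equation}\label{eq:parts}
\partial_{s_i}\int_{\R^n}G\prod_{l=1}^n\sM(\zeta_l)\,\dd\zeta_l
=-n\int_{\R^n}G\,\ell(\zeta_1)\,\dd\sM(\zeta_1)
\prod_{l=2}^n\sM(\zeta_l)\,\dd\zeta_l .
\end{equation}
Now apply $\partial_{t_0}^j$ or $\partial_{s_i}\partial_{t_0}^j$ term by term to
the series \eqref{eq:series} for $Q_M$. By \eqref{eq:hadamard}, \eqref{eq:TV}
and \eqref{eq:parts}, the $n$-th term converges as $M\to\infty$ and is bounded
by $C^nn^{5+n/2}/n!$, independently of $M$. These bounds are summable, which
proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $\sM\le\sigma$, formula \eqref{eq:Q} and Lemma \ref{lem:positive} give
$Q_M\ge Q_\sigma>0$. By Proposition \ref{prop:compact}, the smooth functions
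$u_M:=u_*+(\log Q_M)'$ and $v_M:=u_M'$ satisfy \eqref{eq:flows}. By Lemma
\ref{lem:convergence} and $\partial_{\tau_1}=-\frac1{2a}\partial_{t_0}$, we have
$u_M\to u$ and $v_M\to v$, and the sequences
\[
u_M'',\qquad u_M''',\qquad \partial_{s_i}u_M,\qquad \partial_{s_i}v_M
\qquad(i=0,1)
\]
converge as well.

The equations now do the rest. By \eqref{eq:tau}, we have
$\partial_{s_1}=\partial_{\tau_5}$ and $\partial_{s_0}=\frac27\partial_{\tau_7}$
up to combinations of $\partial_{\tau_1}$ and $\partial_{\tau_3}$ with smooth
coefficients. So \eqref{eq:flows} and \eqref{eq:leading} give
\begin{align*}
\partial_{s_1}u_M&=\tfrac1{16}u_M^{(5)}+P_3, &
\partial_{s_1}v_M&=\tfrac1{16}u_M^{(6)}+P_4,\\
\partial_{s_0}u_M&=\tfrac1{224}u_M^{(7)}+P_5, &
\partial_{s_0}v_M&=\tfrac1{224}u_M^{(8)}+P_6,
\end{align*}
where $P_j$ is a polynomial in $u_M',\dots,u_M^{(j)}$ whose coefficients are
smooth and independent of $M$. The first identity shows that $u_M^{(5)}$
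converges. Then so does $u_M^{(4)}$, by Taylor's formula
\[
u_M^{(4)}(\tau_1)=u_M'''(\tau_1+1)-u_M'''(\tau_1)
-\int_0^1(1-r)\,u_M^{(5)}(\tau_1+r)\,\dd r .
\]
The other three identities show, in turn, that $u_M^{(6)}$, $u_M^{(7)}$ and
$u_M^{(8)}$ converge.

Thus the right-hand sides of the six equations \eqref{eq:flows} for $u_M,v_M$
converge locally uniformly, and hence so do the left-hand sides. It follows that
$u$ and $v$ are of class $C^1$, that $u$ has eight continuous
$\tau_1$-derivatives, and that \eqref{eq:flows} holds at every point of
$\Omega$. \qed

\end{document}
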